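\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Coextensions by finite sums]{Multiplier algebras of complete
Nevanlinna-Pick spaces: coextensions by finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A20; Secondary 46E22, 47A13, 47L55}
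\keywords{Multiplier algebra, Nevanlinna-Pick space, coextension, Poisson
kernel, ultrapower}

\begin{abstract}
Clou\^atre and Hartz described the completely contractive representations of
the norm closed algebra of polynomial multipliers of a unitarily invariant
complete Nevanlinna-Pick space, and showed that they all coextend to
$*$-representations. We prove this theorem from one identity between finite
sums, followed by an average and an ultrapower. The proof uses no joint
spectrum, no infinite series of operators, no completely positive maps and no
earlier dilation theorem. We also give short proofs of the accompanying model
theorem, with its regularity hypothesis removed, and of the converse theorem,
with that hypothesis weakened.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns a far-reaching generalization of the fact that every
contraction coextends to an isometry. In algebraic terms, that fact says that
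the unital completely contractive representations of the disc algebra
correspond to contractions, and that each of them coextends to a
$*$-representation of the Toeplitz algebra. The work of Drury \cite{Drury},
M\"uller and Vasilescu \cite{MV} and Arveson \cite{Arveson} gives the same
picture for commuting row contractions and the Drury-Arveson space.

Clou\^atre and Hartz \cite{CH} showed that the picture persists for every
unitarily invariant complete Nevanlinna-Pick space $\cH$ on the ball $\bB_d$,
the Dirichlet space being a typical example. Write $k$ for the kernel of $\cH$,
$M_z=(M_{z_1},\ldots,M_{z_d})$ for multiplication by the coordinates, and
$A(\cH)$ for the norm closed unital algebra generated by $M_z$. The remaining
terminology is recalled in Section \ref{S:prelim}. Their central result
\cite[Theorems 1.2 and 5.4]{CH} is the following.

\begin{theorem}[Clou\^atre-Hartz]\label{T:main}
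Let $\cH$ be a unitarily invariant complete Nevanlinna-Pick space on $\bB_d$
with kernel $k$. For a commuting $d$-tuple $T$ on a Hilbert space $\cE$, these
conditions are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $1/k(T,T^*)\ge 0$;
\item some unital completely contractive homomorphism
$\rho:A(\cH)\to B(\cE)$ sends $M_z$ to $T$.
\end{enumerate}
When they hold, $\rho$ is unique and coextends to a $*$-representation of
$C^*(A(\cH))$. Hence all unital completely contractive representations of
$A(\cH)$ have such a coextension.
\end{theorem}

The proof in \cite{CH} locates the Taylor spectrum of $T$ and applies a model
theorem of Ambrozie, Engli\v{s} and M\"uller \cite{AEM} to $rT$ for $r<1$. It
then takes a cluster point of the resulting completely positive maps, dilates it
by Stinespring's theorem, and obtains coinvariance from a lemma of Agler
\cite{Agler}.

The shortest earlier route that we know is Popescu's Poisson transform
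\cite{Po99}, which he developed in \cite{Po10} for noncommutative domains and
their subvarieties, commutative ones included. It avoids the Taylor spectrum.
One forms the defect operator of $rT$, an infinite series, and uses it to build
the Poisson kernel, a second infinite series. A convergence argument shows that
this kernel is an isometry, and one passes through completely positive maps and
Stinespring's theorem as before. For further developments of the model theory,
see \cite{ABY,Schillo}.

Condition (i), however, is by definition a list of inequalities $D_m\ge 0$,
where $D_m$ is the $m$-th partial sum of the series $1/k(T,T^*)$. This suggests
the following question.

\begin{question}\label{Q:intro}
Can the coextension be written down from the operators $D_m$, without ever
summing the series?
\end{question}

We show in Section \ref{S:coext} that it can. Suitable finite sums built from
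the $D_m$ are \emph{exact} isometries $W_n$ with orthogonal ranges, and
$M_z^*$ shifts each of them to the preceding one. Their normalized sums
therefore intertwine $T^*$ and $M_z^*$ up to a single boundary term, which
vanishes in an ultrapower. This is the whole proof, and it applies to
homogeneous quotients as well.

The ingredients have a history. The form of $W_n$ is that of the kernels in
\cite{Drury,MV,Po99,Po10}, as Remark \ref{R:poisson} makes precise. The identity
behind it is an operator version of the last-exit decomposition in renewal
theory. Averaging along a shift is a standard device, and so is the use of
ultraproducts to produce exact dilations; see for instance
\cite[Proposition 2.16]{FG}. Our contribution is the choice of truncation,
which leaves no convergence to prove and no remainder to estimate.

The last two sections treat two companions of Theorem \ref{T:main}, namely
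\cite[Theorems 1.3 and 1.5]{CH}. Both are proved there under the regularity
assumption $a_n/a_{n+1}\to1$, where $k(z,w)=\sum_n a_n\langle z,w\rangle^n$, by
means of the structure theory of $C^*(A(\cH))$ from \cite{GHX}. We need none of
that theory. In Section \ref{S:model} we obtain the model theorem with no
regularity at all.

\begin{theorem}\label{T:model}
For $\cH$, $k$ and $T$ as in Theorem \ref{T:main}, these conditions are
equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $1/k(T,T^*)\ge 0$;
\item $T$ coextends to the direct sum of a multiple of $M_z$ and a spherical
unitary;
\item $T$ dilates to such a direct sum.
\end{enumerate}
\end{theorem}

In Section \ref{S:converse} we derive the converse from a single polynomial
inequality.

\begin{theorem}\label{T:converse}
Let $\cH$ be a unitarily invariant space on $\bB_d$ for which the ratios
$a_n/a_{n+1}$ are bounded above and bounded away from zero. If all unital
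completely contractive representations of $A(\cH)$ coextend to
$*$-representations of $C^*(A(\cH))$, then $\cH$ is an irreducible complete
Nevanlinna-Pick space.
\end{theorem}

We do not revisit the results of \cite{CH} on inclusions of multiplier
algebras, boundary representations and hyperrigidity.

\section{Preliminaries on kernels and coextensions}\label{S:prelim}

\subsection{Unitarily invariant spaces}
Throughout, $d$ is finite and $\bN=\{0,1,2,\ldots\}$. A reproducing kernel
Hilbert space $\cH$ on $\bB_d$ is \emph{unitarily invariant} if its kernel is
$k(z,w)=\sum_{n\ge0}a_n\langle z,w\rangle^n$ with $a_0=1$ and all $a_n>0$.
Define real numbers $b_n$ by the identity of formal power series
\[
\Big(\sum_{n\ge0}a_nt^n\Big)\Big(1-\sum_{n\ge0}b_nt^n\Big)=1,
\]
so that $b_0=0$ and $b_1=a_1>0$. The space $\cH$ is an irreducible complete
Nevanlinna-Pick space exactly when all $b_n\ge0$; see \cite[Lemma 7.33]{AM} and
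\cite[Lemma 2.3]{Hartz}. The reader may take this as the definition. As in
\cite{CH}, the term \emph{unitarily invariant complete Nevanlinna-Pick space}
also includes the normalization that $\sum_n a_nt^n$ has radius of convergence
$1$. We use this normalization only in Section \ref{S:model}.

For $\alpha\in\bN^d$, put $a_\alpha=a_{|\alpha|}\,|\alpha|!/\alpha!$ and
$b_\alpha=b_{|\alpha|}\,|\alpha|!/\alpha!$. Substituting $t=t_1+\dots+t_d$
above and comparing coefficients gives
\begin{equation}\label{E:rec}
a_\gamma-\sum_{\alpha+\beta=\gamma}a_\alpha b_\beta=
\begin{cases}1&\text{if }\gamma=0,\\ 0&\text{if }\gamma\ne0.\end{cases}
\end{equation}
The monomials form an orthogonal basis of $\cH$, with
$\|z^\alpha\|^2=1/a_\alpha$. If all $b_n\ge0$, then \eqref{E:rec} gives
$a_{\alpha+\beta}\ge b_1a_\alpha$ for $|\beta|=1$, so each $M_{z_j}$ is bounded.
We work with the dual basis $e_\alpha=a_\alpha z^\alpha$, which satisfies
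\begin{equation}\label{E:basis}
\|e_\alpha\|^2=a_\alpha,\qquad
M_z^{*\beta}e_\alpha=
\begin{cases}e_{\alpha-\beta}&\text{if }\alpha-\beta\in\bN^d,\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The positivity condition}
For a commuting tuple $T$ and $m\in\bN$, let
\[
D_m(T)=I-\sum_{|\beta|\le m}b_\beta T^\beta T^{*\beta}.
\]
When all $b_n\ge0$, the notation $1/k(T,T^*)\ge0$ means that $D_m(T)\ge0$ for
every $m$. This is the definition given in \cite[Section 5]{CH}. Equivalently,
each finite row
\[
R_m(T)=\big[\,b_\beta^{1/2}T^\beta\,\big]_{|\beta|\le m}
\]
is a contraction.

\subsection{Coextensions}
Let $T$ and $S$ be commuting tuples on $\cE$ and $\cL$. We say that $T$
\emph{dilates} to $S$ if there is an isometry $V:\cE\to\cL$ with
$p(T)=V^*p(S)V$ for all polynomials $p$. It \emph{coextends} to $S$ if there is
an isometry $V$ with $S_j^*V=VT_j^*$ for all $j$. Similarly, a representation
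$\rho$ of $A(\cH)$ \emph{coextends} to a $*$-representation $\pi$ if there is an
isometry $V$ with $\pi(a)^*V=V\rho(a)^*$ for all $a\in A(\cH)$. A
\emph{spherical unitary} is a commuting tuple $U$ of normal operators with
$\sum_jU_jU_j^*=I$.

\section{Coextensions from finite sums}\label{S:coext}

Let $\cH$ be as in Theorem \ref{T:main}, and let $T$ be a commuting tuple on
$\cE$ with $D_m:=D_m(T)\ge0$ for all $m$. Let $(\delta_m)$ be the standard basis
of $\ell^2(\bN)$ and let $\cF=\ell^2(\bN)\otimes\cE$. Define
$W_n:\cE\to\cH\otimes\cF$ by the finite sum
\[
W_nx=\sum_{|\alpha|+m=n}e_\alpha\otimes\delta_m\otimes D_m^{1/2}T^{*\alpha}x,
\]
taken over $\alpha\in\bN^d$ and $m\in\bN$. In particular, $W_n=0$ for $n<0$.

\begin{lemma}\label{L:key}
The operators $W_0,W_1,\ldots$ are isometries with mutually orthogonal ranges,
and
\begin{equation}\label{E:shift}
(M_{z_j}^*\otimes I)W_n=W_{n-1}T_j^*\qquad(1\le j\le d).
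\end{equation}
\end{lemma}

\begin{proof}
The vectors $e_\alpha\otimes\delta_m$ are mutually orthogonal. Hence the ranges
are orthogonal, and for $n\ge 0$,
\begin{align*}
\|W_nx\|^2
&=\sum_{|\alpha|\le n}a_\alpha
\big\langle D_{n-|\alpha|}T^{*\alpha}x,T^{*\alpha}x\big\rangle\\
&=\sum_{|\alpha|\le n}a_\alpha\|T^{*\alpha}x\|^2
-\sum_{|\alpha|+|\beta|\le n}a_\alpha b_\beta\|T^{*(\alpha+\beta)}x\|^2
=\|x\|^2
\end{align*}
by \eqref{E:rec}. By \eqref{E:basis}, the operator $M_{z_j}^*$ kills the terms
with $\alpha_j=0$ and lowers $\alpha_j$ by one in the others. This gives
\eqref{E:shift}.
\end{proof}

We can now answer Question \ref{Q:intro}.

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) $\Rightarrow$ (ii). By Lemma \ref{L:key}, the operator
$V_N=N^{-1/2}(W_0+\dots+W_{N-1})$ is an isometry, and
\begin{equation}\label{E:approx}
V_NT_j^*-(M_{z_j}^*\otimes I)V_N=N^{-1/2}\,W_{N-1}T_j^*,
\end{equation}
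which tends to $0$ in norm. Fix a free ultrafilter $\omega$ on the positive
integers. Let $\cL$ be the Hilbert space obtained from the bounded sequences in
$\cH\otimes\cF$, with the form $\lim_\omega\langle\xi_N,\eta_N\rangle$, by
dividing out null vectors and completing. The formulas
\[
\pi(X)(\xi_N)_N=\big((X\otimes I)\xi_N\big)_N,\qquad Vx=(V_Nx)_N
\]
define a unital $*$-representation $\pi$ of $B(\cH)$ on $\cL$ and an isometry
$V:\cE\to\cL$. By \eqref{E:approx}, we have $\pi(M_{z_j})^*V=VT_j^*$.

The map $\rho(a)=V^*\pi(a)V$ on $A(\cH)$ is unital and completely contractive,
and it sends $p(M_z)$ to $p(T)$ for every polynomial $p$. The identities
$\rho(aa')=\rho(a)\rho(a')$ and $\pi(a)^*V=V\rho(a)^*$ hold for polynomials, and
hence on $A(\cH)$ by continuity. Thus $\rho$ is a homomorphism that coextends to
$\pi|_{C^*(A(\cH))}$. It is unique because the polynomials are dense.

(ii) $\Rightarrow$ (i). By \eqref{E:basis}, the operator
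$\sum_{|\beta|\le m}b_\beta M_z^\beta M_z^{*\beta}$ multiplies $e_\gamma$ by
\[
\frac1{a_\gamma}\sum_{\alpha+\beta=\gamma,\ |\beta|\le m}a_\alpha b_\beta .
\]
This number lies in $[0,1]$ by \eqref{E:rec}, since all $b_\beta\ge0$. So the
row $R_m(M_z)$ is a contraction, and therefore so is its image $R_m(T)$ under
$\rho$.

For the last assertion, apply the above to $T=\rho(M_z)$.
\end{proof}

The same proof gives the version for homogeneous ideals
\cite[Theorem 8.2]{CH}.

\begin{corollary}\label{C:ideal}
Let $\cI\subset\bC[z_1,\ldots,z_d]$ be a proper homogeneous ideal, and let $S$
be the compression of $M_z$ to $\cH_\cI=\cH\ominus\cI$. Theorem \ref{T:main}
remains true if $M_z$ is replaced by $S$, the algebra $A(\cH)$ is replaced by
the norm closed unital algebra generated by $S$, and {\normalfont(i)} is
supplemented by the requirement that $p(T)=0$ for all $p\in\cI$.
\end{corollary}

\begin{proof}
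Assume (i), and let $p\in\cI$ be homogeneous of degree $l$. By \eqref{E:shift},
we have $(p(M_z)^*\otimes I)W_n=W_{n-l}\,p(T)^*=0$. Pairing with $1\otimes y$
shows that the range of $W_n$ is orthogonal to $p\otimes y$ for all $y\in\cF$.
Thus $W_n$ maps into $\cH_\cI\otimes\cF$. Since
$S_j^*=M_{z_j}^*|_{\cH_\cI}$, the proof above applies with $\cH_\cI$ in place of
$\cH$. For the converse, note that $R_m(S)$ is a compression of $R_m(M_z)$ and
that $p(S)=0$ for $p\in\cI$.
\end{proof}

\begin{remark}\label{R:poisson}
Let $J$ be the truncated shift on
$\operatorname{span}\{\delta_0,\ldots,\delta_{N-1}\}$. The tuple $J\otimes T$ is
nilpotent, and $1/k(J\otimes T,J^*\otimes T^*)=D_0\oplus\dots\oplus D_{N-1}$.
Its Poisson kernel sends $\delta_n\otimes x$ to $W_nx$. So we have replaced the
usual approximation $rT$ by the nilpotent approximation $J\otimes T$, for which
all the series terminate.
\end{remark}

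\begin{remark}
The ultrafilter is needed only for the coextension. Indeed, Lemma \ref{L:key}
gives
\[
V_N^*(M_z^\alpha\otimes I)V_N=\max\{0,1-|\alpha|/N\}\,T^\alpha .
\]
For a matrix-valued polynomial $p=\sum c_\alpha z^\alpha$, the Fej\'er mean
$p_N=\sum_{|\alpha|<N}(1-|\alpha|/N)c_\alpha z^\alpha$ therefore satisfies
$\|p_N(T)\|\le\|P_Np(M_z)P_N\|$, where $P_N$ is the projection onto the
polynomials of degree less than $N$. Letting $N\to\infty$ proves (ii).
\end{remark}

\section{Models without regularity}\label{S:model}

We follow the usual pattern of splitting $T$ into a shift part and a residual
part, as in \cite{MV} and, for $d=1$, in \cite{ABY}. The issue is to show that
the residual part is spherical. We do this with a scalar lemma. It is a special
case of the one-sided Choquet-Deny theorem of Lau and Rao \cite{LR}, and we
include a proof by the familiar extremal ratio argument.

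\begin{lemma}\label{L:harmonic}
Let $\cH$ be as in Theorem \ref{T:main}. Then $\sum_mb_m\le1$. If non-negative
numbers $q_n$ satisfy $q_n=\sum_{m\ge1}b_mq_{n+m}$ for all $n\in\bN$, then
$q_0=q_1$.
\end{lemma}

\begin{proof}
We have $a_n=\sum_{m=1}^nb_ma_{n-m}$ for $n\ge1$. Hence
$\sum_mb_mt^m=1-1/\sum_na_nt^n<1$ for $0\le t<1$, and so $\sum_mb_m\le1$.
Moreover, if $c>0$ and $\sum_mb_mc^m\le1$, then $a_nc^n\le1$ for all $n$ by
induction. This forces $c\le1$, since the radius of convergence is $1$.

Every non-negative solution $g$ of the equation in the statement satisfies
$g_{n+1}\le g_n/b_1$. If one $q_n$ vanishes, then so do all later ones, and by
the equation all earlier ones. We may thus assume that all $q_n>0$. Put
$c=\sup_nq_{n+1}/q_n\le1/b_1$. Then $g_n=cq_n-q_{n+1}$ is a non-negative
solution, and $g_{n_i}/q_{n_i}\to0$ for some sequence of indices $n_i$. It
follows that $g_{n_i+m}/q_{n_i}\to0$ for each $m$, and by induction on $m$ that
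$q_{n_i+m}/q_{n_i}\to c^m$. Fatou's lemma gives $\sum_mb_mc^m\le1$, so $c\le1$.
Thus $q$ is non-increasing, and $q_1\le q_0=\sum_mb_mq_m\le q_1$.
\end{proof}

We also use Athavale's theorem \cite[Proposition 2]{Athavale}: a commuting tuple
$Y$ with $\sum_jY_j^*Y_j=I$ is the restriction of a spherical unitary to an
invariant subspace.

\begin{proof}[Proof of Theorem \ref{T:model}]
(i) $\Rightarrow$ (ii). The positive operators $D_m$ decrease strongly to an
operator $D$. Since $0\le D\le D_m$, the computation in Lemma \ref{L:key} shows
that
\[
Wx=\sum_{\alpha\in\bN^d}e_\alpha\otimes D^{1/2}T^{*\alpha}x
\]
defines a contraction $W:\cE\to\cH\otimes\cE$. By \eqref{E:basis}, it satisfies
$(M_{z_j}^*\otimes I)W=WT_j^*$. The definition of $D$ and \eqref{E:rec} give,
respectively,
\[
\sum_\beta b_\beta\|T^{*\beta}x\|^2=\|x\|^2-\langle Dx,x\rangle,\qquad
\sum_\beta b_\beta\|WT^{*\beta}x\|^2=\|Wx\|^2-\langle Dx,x\rangle,
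\]
where the rearrangement in the second sum involves only non-negative terms.

Put $Q=I-W^*W\ge0$ and $\sigma(X)=\sum_jT_jXT_j^*$. Subtracting the two
identities yields $Q=\sum_{m\ge1}b_m\sigma^m(Q)$ in the weak operator topology.
Applying $\sigma^n$, we see that the numbers
$q_n=\langle\sigma^n(Q)x,x\rangle$ satisfy the hypothesis of Lemma
\ref{L:harmonic} for every $x$. Hence $\sigma(Q)=Q$.

Consequently, $Y_jQ^{1/2}x=Q^{1/2}T_j^*x$ defines a commuting tuple $Y$ on the
closure of $Q^{1/2}\cE$ with $\sum_jY_j^*Y_j=I$. By Athavale's theorem, $Y$ is a
restriction of $U^*$ for some spherical unitary $U$. The isometry
$x\mapsto Wx\oplus Q^{1/2}x$ shows that $T$ coextends to
$(M_z\otimes I)\oplus U$.

The implication (ii) $\Rightarrow$ (iii) is immediate.

(iii) $\Rightarrow$ (i). We saw in Section \ref{S:coext} that $R_m(M_z)$ is a
contraction. For a spherical unitary $U$, we have
$R_m(U)R_m(U)^*=(b_1+\dots+b_m)I\le I$. The row $R_m(T)$ is a compression of a
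direct sum of such rows, so it is a contraction.
\end{proof}

\section{Recovering the Nevanlinna-Pick property}\label{S:converse}

We use the test representations of \cite[Section 9]{CH}. The difficulty there is
that $1/k(M_z,M_z^*)$ need not make sense when the signs of the $b_n$ are
unknown. We avoid it by truncating the series and adding one large positive
term. A related characterization for pairs of kernels, under different
hypotheses, appears in \cite{LMT}.

\begin{proof}[Proof of Theorem \ref{T:converse}]
The tuple $M_z$ is bounded because the ratios $a_n/a_{n+1}$ are bounded above.
Fix $N\ge1$, and for a commuting tuple $T$ put
\[
h(T)=D_N(T)+C\,E(T),\qquad
E(T)=\sum_{|\beta|=N+1}\frac{(N+1)!}{\beta!}\,T^\beta T^{*\beta},
\]
where $C>0$ is a constant to be chosen.

The operators $D_N(M_z)$ and $E(M_z)$ are bounded and diagonal in the basis
$(e_\gamma)$. For $|\gamma|\le N$, the entry of $E(M_z)$ is $0$, and that of
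$D_N(M_z)$ is $0$ or $1$ by \eqref{E:rec}. For $|\gamma|=m>N$, the entry of
$E(M_z)$ is $a_{m-N-1}/a_m$, by \eqref{E:basis} and the multinomial Vandermonde
identity. By hypothesis, these last entries are bounded away from zero. We may
therefore choose $C$ so that $h(M_z)\ge0$.

Let $\cG=\operatorname{span}\{e_\gamma:1\le|\gamma|\le N\}$, and let $T$ be the
compression of $M_z$ to $\cG$. Since $\cG$ is the orthogonal difference of two
nested invariant subspaces, compression to $\cG$ is a unital completely
contractive representation of $A(\cH)$. By assumption, it coextends to a
$*$-representation $\pi$ by means of an isometry $V$. Hence
$h(T)=V^*\pi(h(M_z))V\ge0$.

Now take $|\gamma|=N$. The vector $T^{*\beta}e_\gamma$ equals $e_{\gamma-\beta}$
if $\gamma-\beta\in\bN^d\setminus\{0\}$, and it vanishes otherwise. So by
\eqref{E:rec},
\[
0\le\langle h(T)e_\gamma,e_\gamma\rangle
=a_\gamma-\sum_{\alpha+\beta=\gamma,\ \alpha\ne0}a_\alpha b_\beta=b_\gamma .
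\]
Thus $b_N\ge0$ for every $N$.
\end{proof}

\end{document}
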